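# Spectrum and instability of ring-shaped sonic black holes in the hydrodynamic limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Bogoliubov spectrum of a ring-shaped Bose-Einstein condensate with a black and a white sonic horizon is derived, with an error bound, for any smooth density profile in the limit of small healing length. It contains bands of real frequencies and gaps of complex ones. For the cosine profiles of Garay, Anglin, Cirac, and Zoller, a family of instability fingers follows in closed form, and the area of the stable transonic region is proved to vanish as the winding number grows. An open dense set of profiles also has an instability whose rate stays finite as the healing length tends to zero.

---

An analog black hole is most faithful to gravity when the microscopic scale of the medium lies far below every other length. In a condensate that scale is the healing length, so it matters whether a sonic black hole remains stable as the healing length is sent to zero. In this paper we treat that limit for a persistent current in a ring that is supersonic along one arc.

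Sonic horizons were introduced by Unruh [1]. Garay, Anglin, Cirac, and Zoller [2] proposed the ring and found numerically, at winding number $w=7$, stable regions separated by thin unstable fingers. Later computations found unstable bands that narrow as $w$ grows [3], and no visible instability for smoothed horizons [4]. The fingers have been attributed to a resonance between the horizons [5], as in the black hole laser [6]. On the infinite line, that laser has been analyzed by multiplying the scattering matrices of the two horizons and neglecting the downstream sound wave [7,8]. The periodic problem was set aside in Ref. [8] because two discrete spectra interfere, and has been worked out for a step potential in a related model [9]. We know of no analytic determination of the spectrum of a smooth transonic ring.

The difficulty is that the limit is singular at both horizons, and that no wave escapes from a ring. We keep all four waves and control the errors. The resulting quantization condition shows that, at fixed profile, the stability found in Ref. [2] is a finite-size effect for almost all parameters, in the sense made precise in Theorem 4.

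A condensate in a thin ring obeys [2]

$$
i\partial_\tau\Phi=\Big(-\tfrac12\partial_x^2+\mathcal V+\frac{\mathcal U}{N}|\Phi|^2\Big)\Phi ,
$$

where $x$ is the azimuthal angle. Any smooth positive density $\rho(x)$, with any winding number $w>0$, is stationary in a suitable potential $\mathcal V$. Let $\rho_*$ and $c_*$ be the density and speed at which the flow is sonic. We measure speeds and frequencies in units of $c_*$ and put $y=\rho/\rho_*$. The sound speed, the flow velocity, and the ratio of the healing length at the horizons to the ring radius are then

$$
c=y^{1/2},\qquad v=\frac1y,\qquad h=\frac1{c_*}=\frac1{2\pi w}\oint v\,dx .
$$

A *profile* is a smooth positive function $y$ that equals 1 at exactly two points, with $y'\neq0$ there. The flow enters the supersonic inner arc (I) at the black horizon $x_B$. It returns to the subsonic outer arc (O) at the white horizon $x_W$. The surface gravities $\kappa_B,\kappa_W$ are the values of $|v'-c'|$ at these points. The hydrodynamic limit is $h\to0$, that is $w\to\infty$, at fixed profile. The transonic states of Ref. [2] are

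$$
y=\frac{1+b\cos x}{1+b\cos x_*},\qquad 
\frac{\mathcal U}{w^2}=\frac{2\pi(1-b^2)}{(1+b\cos x_*)^3},\tag{1}
$$

with $0<b<1$ and $0<x_*<\pi$.

Perturbations $n=\delta\rho/\rho$ of the density and $\phi$ of the velocity potential, proportional to $e^{-i\omega c_*\tau}$, satisfy

$$
i\omega n=v(n+\phi'/v)',\qquad 
i\omega\phi=v\phi'+c^2n-\tfrac{h^2}{4}v(n'/v)' .
$$

The spectrum is symmetric under $\omega\to\omega^*$ and $\omega\to-\omega$ [2], and we work with $\mathrm{Re}\,\omega>0$. With $j=n+\phi'/v$, $m=i\omega\phi$ and $q=c^2-v^2$, the equations read

$$
vj'=i\omega n,\qquad m'=i\omega v(j-n),\qquad qn-\tfrac{h^2}{4}v(n'/v)'=m-v^2j .
$$

Now set $u=n/\sqrt v$ and $Y=(f,g)^{\rm T}$, where $f,g=(m\pm cvj)/(2\sqrt{cv})$. This gives the exact system

$$
Y'=AY+\frac{i\omega}{2}\,\mathbf e\Big(u-\frac{\mathbf dY}{q}\Big),\qquad 
\frac{h^2}{4}(u''+Qu)=qu-\mathbf dY,\tag{2}
$$

in which

$$
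A=\begin{pmatrix}\dfrac{i\omega}{v+c}&-\eta\\ -\eta&\dfrac{i\omega}{v-c}\end{pmatrix},\qquad 
\eta=-\frac{y'}{4y},\qquad Q=\frac{v''}{2v}-\frac{3v'^2}{4v^2},
$$

$\mathbf d=c^{-1/2}(c-v,\;c+v)$, and $\mathbf e=c^{-1/2}(c-v,\;-c-v)^{\rm T}$. The poles at $q=0$ cancel in the first equation of (2).

Setting $h=0$ leaves the sound equation $Y'=AY$. Here $f$ is the downstream wave, $g$ is the wave directed against the flow, and $\eta$ produces gray-body scattering between them [10]. Each horizon is a regular singular point. If $s$ is the distance to it, there is a fundamental matrix $P(x)\,\mathrm{diag}(1,s^\gamma)$, with $P$ smooth and equal to the identity at the horizon. The exponents are

$$
\gamma_B=i\nu_B,\qquad \gamma_W=-i\nu_W,\qquad \nu_{B,W}=\omega/\kappa_{B,W}.
$$

This Frobenius form holds, analytically in $\omega$, whenever $\gamma$ is not a nonzero integer. That covers $\mathrm{Re}\,\omega>0$ and a neighborhood of $\omega=0$.

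A solution on either arc thus has two coefficients at each end. Let $T^{\rm O}$ and $T^{\rm I}$ carry the coefficients at the black end to those at the white end, and define

$$
J=T^{\rm O}_{11}-T^{\rm I}_{11},\qquad
H=\begin{pmatrix}T^{\rm O}_{22}&0\\0&T^{\rm I}_{22}\end{pmatrix}
-\frac1J\begin{pmatrix}T^{\rm O}_{21}\\T^{\rm I}_{21}\end{pmatrix}\big(T^{\rm O}_{12},\,-T^{\rm I}_{12}\big).\tag{3}
$$

The matrix $H$ carries $(g_{\rm O},g_{\rm I})$ from the black to the white horizon when $f$ is continuous at both. To each horizon we attach the Hawking matrix

$$
S=\sqrt{\frac{\nu}{2\pi}}\;\Gamma(-i\nu)\begin{pmatrix}e^{\pi\nu/2}&e^{-\pi\nu/2}\\e^{-\pi\nu/2}&e^{\pi\nu/2}\end{pmatrix},
$$

and we put $X=-iS_W\sigma_3HS_B$, where $\sigma_3=\mathrm{diag}(1,-1)$.

None of these quantities depends on $h$. The healing length enters through one phase and one time,

$$
\Theta=\frac2h\int_{\rm I}\sqrt{v^2-c^2}\,dx,\qquad 
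\ell=\ell_0-\frac{\ln\epsilon_B}{\kappa_B}-\frac{\ln\epsilon_W}{\kappa_W},
$$

where

$$
\epsilon_{B,W}=\Big(\frac{h^2}{8\kappa_{B,W}}\Big)^{1/3},\qquad 
\ell_0=\int_{x_B+\epsilon_B}^{x_W-\epsilon_W}\frac{v\,dx}{v^2-c^2}.
$$

Note that $\ell=(\kappa_B^{-1}+\kappa_W^{-1})\ln(1/h)+O(1)$.

*Theorem 1.—* Fix a profile, a compact set $K$ in the half-plane $\mathrm{Re}\,\omega>0$, and $C>0$. For small $h$, the Bogoliubov frequencies in $K\cap\{\mathrm{Im}\,\omega\ge-C/\ell\}$ are exactly the zeros of an analytic function $D_h$. Uniformly on this set,

$$
D_h(\omega)=J\,\det\!\big[1-e^{i\omega\ell}e^{i\Theta\sigma_3}X\big]+O(\ell^{-1/4}).\tag{4}
$$

The leading term is analytic even where $J=0$, because the singular part of $H$ has rank one.

To prove this, let $Z=[\ln(1/h)]^{1/3}$. We cut the ring into two layers $s\le Z\epsilon$ around the horizons and the two remaining arcs, solve in each piece, and match.

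In a layer put $z=\pm s/\epsilon$, positive on the outer side, and $\psi=\kappa\epsilon u$. Up to changes $O(\epsilon Z^2)$ in the coefficients, Eq. (2) becomes

$$
f_z=0,\qquad g_z=\gamma\psi,\qquad \psi_{zz}=z\psi-g.\tag{5}
$$

By Gronwall's inequality, solutions of (2) and (5) with the same data at $z=0$ differ by $\epsilon\,e^{O(Z^2)}=h^{2/3-o(1)}$ times the size of the data. This is negligible.

Equation (5) is solved by Laplace integrals, as in Ref. [11]. Besides $f=1$, its solutions are

$$
g=R_l(z)=\int_0^{\infty\, e^{2\pi il/3}}p^{-1-\gamma}e^{zp-p^3/3}\,dp,\qquad l=0,\pm1,
$$

continued analytically in $\gamma$, which is never real on $K$. As $z\to+\infty$, the endpoint and saddle contributions give

$$
\begin{aligned}
R_0(z)&\simeq\sqrt\pi\,z^{-3/4-\gamma/2}e^{2z^{3/2}/3},\qquad R_0(-z)\simeq\Gamma(-\gamma)z^\gamma,\\
R_\pm(z)&\simeq\Gamma(-\gamma)e^{\mp i\pi\gamma}z^\gamma,\\
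R_\pm(-z)&\simeq\Gamma(-\gamma)z^\gamma+\sqrt\pi\,e^{\mp i\pi\gamma/2}z^{-3/4-\gamma/2}e^{\mp i\xi},
\end{aligned}\tag{6}
$$

with $\xi=\frac23|z|^{3/2}-\frac\pi4$. Each term has relative error $O(z^{-3/2})$, uniformly on $K$, and the expansions may be differentiated.

A combination of $R_+$ and $R_-$ therefore contains sound waves $g_{\rm O}|z|^\gamma$ and $g_{\rm I}|z|^\gamma$ on the two sides. On the inner side $\psi$ also contains the short waves $|z|^{-1/4-\gamma/2}(\psi_+e^{-i\xi}+\psi_-e^{i\xi})$. From (6),

$$
\mathbf g\equiv\begin{pmatrix}g_{\rm O}\\g_{\rm I}\end{pmatrix}
=\frac{i\Gamma(1-\gamma)}{\sqrt\pi}
\begin{pmatrix}e^{-i\pi\gamma/2}&-e^{i\pi\gamma/2}\\e^{i\pi\gamma/2}&-e^{-i\pi\gamma/2}\end{pmatrix}
\begin{pmatrix}\psi_+\\\psi_-\end{pmatrix}.
$$

We use this as it stands at the black horizon. At the white one we invert it with the reflection formula for $\Gamma$. The results are

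$$
\mathbf g^B=\sqrt{2\nu_B}\,S_B\sigma_3\begin{pmatrix}\psi^B_+\\\psi^B_-\end{pmatrix},\qquad
\begin{pmatrix}\psi^W_-\\\psi^W_+\end{pmatrix}=\frac{S_W\sigma_3\,\mathbf g^W}{\sqrt{2\nu_W}} .\tag{7}
$$

On the arcs let $\mu=2\sqrt q/h$, positive on O and positive imaginary on I. Define $a_\pm$ by

$$
u-\mathbf dY/q=h^{-1/2}|q|^{-1/4}(a_++a_-),\qquad u'=\mu h^{-1/2}|q|^{-1/4}(a_+-a_-).
$$

Since $\mathbf d\mathbf e=-4v$, Eq. (2) becomes a system for $(Y,a_+,a_-)$ with matrix $\Lambda+E$, where

$$
\Lambda=A\oplus\mathrm{diag}(\mu+i\omega v/q,\;-\mu+i\omega v/q).
$$

Let $s$ be the distance to the nearer horizon and $\delta=h/s^{3/2}$. Then $\delta=O(Z^{-3/2})$, and $|\mu|$ is comparable to $1/(s\delta)$. The blocks of $E$ obey

$$
E_{YY}=0,\qquad E_{Y\pm}=O(\delta^{-1/2}/s),\qquad E_{\mp\pm}=O(1/s).
$$

All its other entries are $O(\delta^{1/2}/s)$, and each derivative costs a factor $1/s$.

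We remove the large entries by the standard near-identity substitution $1+G$ [12], whose only nonzero blocks are

$$
G_{Y\pm}=\pm E_{Y\pm}/\mu=O(\delta^{1/2}),\qquad G_{\mp\pm}=\pm E_{\mp\pm}/(2\mu)=O(\delta).
$$

The new matrix is $\Lambda$ plus the remainder

$$
(1+G)^{-1}\big([\Lambda,G]+E+EG-G'\big)=O(\delta^{1/2}/s).
$$

The integral of this remainder over the arcs is $O(Z^{-3/4})$.

On each arc we prescribe $Y$ at the black end. On I we prescribe $a_\pm$ at the white end. On O we prescribe each $a_\pm$ at the end away from which it decays. In these directions the propagators of $\Lambda$ are uniformly bounded, for three reasons:

- The coefficients $\eta$ and $1/(v+c)$ are bounded.
- The singular coefficients $i\omega/(v-c)$, and $i\omega v/q$ on I, produce factors $e^{i\omega t}$ with $0\le t=O(\ell)$, while $\mathrm{Im}\,\omega\ge-C/\ell$.
- On O, the term $\mu$ dominates $\omega v/q$.

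The Neumann series for the remainder therefore converges. The four prescribed data parametrize all solutions analytically in $\omega$, and the end values are those given by $\Lambda$ up to $O(Z^{-3/4})$.

For the matching we choose four solutions in each layer. One is $f=1$. Another is $R_0$, scaled to have unit growing amplitude at $z=Z$. The last two are combinations of $R_\pm$ in which one entering wave has unit amplitude at $|z|=Z$ and the other is absent. The entering waves are the short ones at the black horizon and the two $g$ waves at the white one.

By (7), the outgoing amplitudes are then of order $|Z^{3i\nu/2}|$, which is bounded. At the edges $h^{1/2}|q|^{1/4}u\simeq2\kappa^{-1/2}Z^{1/4}\psi$. Hence, by (6), the edge values of $(f,g,a_\pm)$ are bounded and differ from those of the leading waves by $O(Z^{-3/4})$. In particular the four solutions are independent.

The four pieces have sixteen coefficients, and continuity at the four edges gives sixteen linear equations. Their determinant is analytic and vanishes exactly at the Bogoliubov frequencies. Up to a sign, it is our $D_h$. Its entries are bounded, so replacing them by their leading values changes it by $O(Z^{-3/4})=O(\ell^{-1/4})$.

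In the leading system the exponential waves on O decouple and vanish. Matching the short waves along I gives

$$
\psi^B_\pm=\mp i\sqrt{\kappa_B/\kappa_W}\;e^{i\omega\ell_0\pm i\Theta}\,\psi^W_\mp ,
$$

since the $Z$-dependent powers and phases cancel between the layers and the arc. With (7), this becomes

$$
\mathbf g^B=-ie^{i\omega\ell_0}S_B\,e^{i\Theta\sigma_3}S_W\sigma_3\,\mathbf g^W.\tag{8}
$$

Thirteen unknowns are eliminated in this way, each with a unit pivot. The three remaining equations are (8) and the continuity of $f$ at the white horizon. Eliminating $f$ produces the factor $J$ and the relation $\mathbf g^W=\epsilon_W^{\gamma_W}\epsilon_B^{-\gamma_B}H\mathbf g^B$. A cyclic permutation in the last $2\times2$ determinant gives (4). ∎

For real $\omega$, the sound equation conserves $|f|^2-|g|^2$ on each arc. Since $f$ is shared by the two arcs, $H$ conserves $|g_{\rm O}|^2-|g_{\rm I}|^2$. The Hawking matrices also lie in $U(1,1)$, because $|\Gamma(i\nu)|^2=\pi/(\nu\sinh\pi\nu)$. Wherever $J\ne0$ we may therefore write

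$$
X=e^{i\chi}\begin{pmatrix}\alpha&\beta\\\beta^*&\alpha^*\end{pmatrix},\qquad|\alpha|^2-|\beta|^2=1 .
$$

Thus $\beta$ is the net amplitude for pair creation in one circuit. The quantization condition takes the Kronig-Penney form

$$
\cos(\omega\ell+\chi)=F(\omega)\equiv\mathrm{Re}\big[e^{i\Theta}\alpha(\omega)\big].\tag{9}
$$

*Theorem 2.—* Take a compact interval of positive frequencies on which $J\neq0$, and let $r>0$. The following holds in a fixed complex neighborhood of the interval, for all small $h$ and uniformly in $\Theta$.

(a) If $|F|\le1-r$ on the interval (a band), all Bogoliubov frequencies are real.

(b) If $|F|\ge1+r$ on the interval (a gap), they form conjugate pairs with spacing $[2\pi+o(1)]/\ell$, and

$$
|\mathrm{Im}\,\omega|=\frac{\kappa_B\kappa_W}{\kappa_B+\kappa_W}\;\frac{\mathrm{arccosh}|F(\mathrm{Re}\,\omega)|+o(1)}{\ln(1/h)} .\tag{10}
$$

To see this, note that for $\mathrm{Im}\,\omega\ge C/\ell$ Eq. (4) gives $D_h=J[1+O(e^{-C})]+o(1)$. For large $C$ this does not vanish near the interval. In the remaining strip put $\omega=\omega_0+\zeta/\ell$, with $\omega_0$ real and $\zeta$ bounded. Then

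$$
D_h=2J(\omega_0)\,e^{i\varphi}\,[\cos\varphi-F(\omega_0)]+o(1),\qquad \varphi=\omega_0\ell+\chi(\omega_0)+\zeta .
$$

The zeros of the bracket are simple when $|F|\neq1$. By Rouché's theorem there is exactly one zero of $D_h$ near each of them, and there are no others. This proves (b). In case (a), each zero is alone in a disk centered on the real axis, so the symmetry $\omega\to\omega^*$ makes it real. ∎

To find out whether gaps exist, we evaluate $X$ at the two ends of the frequency axis.

At low frequency we use the variables $(m\pm j)/2$. They coincide with $f,g$ at the horizons, where $cv=1$. In these variables the sound equation has coefficient matrix $i\omega\tilde A$, with

$$
\tilde A=\frac1{2(y^2+y+1)}\begin{pmatrix}y^2+2y&y^2\\-y^2&-\dfrac{y^3+y^2+2y}{y-1}\end{pmatrix}.
$$

Define, with principal values at the horizons,

$$
M=\mathrm{PV}\!\oint\tilde A\,dx,\qquad \Delta_0=-\frac{\det M}{M_{11}},\qquad \Delta=\mathrm{PV}\!\oint\frac{dx}{c-v}.
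$$

Each $T$ equals $1+O(\omega)$. The endpoint logarithms cancel in their difference, so $T^{\rm I}-T^{\rm O}=i\omega M+O(\omega^2)$. Equation (3) then gives

$$
J=-i\omega M_{11}+O(\omega^2),\qquad H=1+O(\omega),\qquad (1,-1)\,H\,(1,1)^{\rm T}=i\omega\Delta_0+O(\omega^2),
$$

where $M_{11}>0$. Expanding the Hawking matrices, we find $\chi(0)=\pi$ and

$$
\begin{aligned}
\alpha(0)&=\frac{\sqrt{\kappa_B\kappa_W}}{2\pi}\big[\Delta_0-i\pi(\kappa_B^{-1}+\kappa_W^{-1})\big],\\
\beta(0)&=\frac{\sqrt{\kappa_B\kappa_W}}{2\pi}\big[\Delta_0+i\pi(\kappa_B^{-1}-\kappa_W^{-1})\big].
\end{aligned}\tag{11}
$$

At high frequency we use the coordinate $\varsigma=\int 2c\,dx/(v^2-c^2)$, which maps each arc onto the real line. After removal of a common phase, the sound equation is a Dirac scattering problem with a Schwartz potential. The standard estimates for that problem [13] give:

- For real $\omega\to\infty$, the propagator is diagonal, with the phases of $\eta=0$, up to $O(1/\omega)$.
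- For real $\omega\to\infty$, the entries $T_{12}$ and $T_{21}$ decay faster than any power.
- The estimate for $T_{11}$ extends to $\mathrm{Im}\,\omega\ge0$.

With $\Sigma=\oint dx/(c+v)$, it follows that

$$
T^{\rm I}_{11}/T^{\rm O}_{11}=e^{i\omega\Sigma}\,[1+O(1/\omega)]\tag{12}
$$

for $0\le\mathrm{Im}\,\omega\le1$. On real intervals where $\sin(\omega\Sigma/2)$ is bounded away from zero, so is $J$. There the Hawking matrices tend to phases, and

$$
\alpha=\mp ie^{i\omega\Delta/2}+o(1).\tag{13}
$$

*Theorem 3.—* Suppose that $\Delta\ne0$, and that $\kappa_B\neq\kappa_W$ or $\Delta_0\ne0$. There is a closed countable set $\mathcal E$ of angles modulo $\pi$ with the following property. For each $r>0$ there are $c_r,h_r>0$ such that, if $h<h_r$ and $\mathrm{dist}(\Theta,\mathcal E)\ge r$, at least $c_r\ln(1/h)$ modes grow at rates exceeding $c_r/\ln(1/h)$.

For the proof, let $\mathcal E$ be the set of $\Theta$ for which $|F|\le1$ at every $\omega>0$ with $J\neq0$. This set is closed.

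Given $\Theta$, let $\omega_k$ be the successive positive zeros of $\cos(\Theta+\omega\Delta/2)$. The sequence $\sin(\omega_k\Sigma/2)$ tends to zero only if $\Sigma/\Delta$ is an integer and $(\pi/2-\Theta)\Sigma/\Delta$ is a multiple of $\pi$. This singles out finitely many $\Theta$.

For any other $\Theta$, Eq. (13) applies on intervals of fixed length around infinitely many $\omega_k$. Then $\mathrm{Im}(e^{i\Theta}\alpha)$ changes sign on one of them, and at its zero

$$
|F|=|\alpha|=\sqrt{1+|\beta|^2}.
$$

So $\Theta\notin\mathcal E$ unless $\beta$ vanishes at that point. The function $X_{12}$ is meromorphic, and by (11) and our hypothesis it is not identically zero. It has countably many zeros, and each of them fixes $\Theta$ modulo $\pi$. Hence $\mathcal E$ is countable.

Finally, the angles at distance at least $r$ from $\mathcal E$ form a compact set. Each has a neighborhood on which $|F|$ exceeds 1 by a fixed margin over a fixed frequency interval. Finitely many such neighborhoods cover the set, and Theorem 2(b) gives the claim. ∎

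We now apply these results to the cosine family.

*Theorem 4.—* Every profile (1) satisfies the hypotheses of Theorem 3. The set of $(b,x_*)\in(0,1)\times(0,\pi)$ for which the ring with winding number $w$ is dynamically stable has area tending to zero as $w\to\infty$.

Indeed, $\mathrm{PV}\oint dx/(y-1)=0$ for a cosine, while

$$
\frac1{c-v}-\frac{2}{3(y-1)}=\frac{3c^2+4c+2}{3(c+1)(c^2+c+1)}>0,
$$

$$
-\tilde A_{22}-\frac2{3(y-1)}=\frac{3y^2+2y+4}{6(y^2+y+1)}>\tilde A_{12}.
$$

The first line gives $\Delta>0$. The second gives $-M_{22}>M_{12}$. Since $0<M_{12}<M_{11}$, we obtain $\Delta_0=-M_{22}-M_{12}^2/M_{11}>0$.

Next consider the triples $(b,x_*,\Theta)$ with $\Theta\in\mathcal E(b,x_*)$. They form a closed subset of the rectangle times the circle, because $J$ and $X$ depend continuously on the parameters. By Fubini's theorem this subset has measure zero, so the measure of its closed $r$-neighborhood tends to zero with $r$.

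The ratio $\Theta/w$ is a real-analytic function of $(b,x_*)$, independent of $w$. It is positive and tends to zero with $b$, so its gradient is nonzero almost everywhere. By the Riemann-Lebesgue lemma, $(b,x_*,\Theta)$ becomes uniformly distributed as $w\to\infty$. The parameters that land in the $r$-neighborhood therefore have a limiting area that vanishes with $r$.

By Theorem 3, each fixed $(b,x_*)$ is unstable at every large $w$ for which it lands outside that neighborhood. By bounded convergence, the stable parameters landing outside it have area tending to zero. Letting $r\to0$ completes the proof. ∎

The same formulas locate fingers explicitly. For the profiles (1) we have $\kappa_B=\kappa_W=\kappa$, and (11) gives

$$
F(0)=\sin\Theta+\lambda\cos\Theta,\qquad \lambda=\kappa\Delta_0/2\pi .
$$

Thus $|F(0)|>1$, and a gap reaches down to zero frequency, when

$$
\frac\pi2-2\arctan\lambda<\Theta<\frac\pi2\pmod\pi.\tag{14}
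$$

By Theorem 2, states with $\Theta$ in any closed subinterval of (14) are unstable for large $w$. These fingers run along the level curves of $\Theta$ and take up a fraction $(2/\pi)\arctan\lambda$ of each period. As $b\to0$, we have $\Delta_0\to8\pi/9$ and $\kappa\simeq\frac32b\sin x_*$, so the fraction is approximately $(4b/3\pi)\sin x_*$. The fingers (14) are therefore thin for shallow profiles. The remaining phases are destabilized, apart from $\mathcal E$, by gaps at higher frequency.

The rates (10) vanish logarithmically with $h$. A ring also admits a second instability that does not. A downstream phonon is amplified by pair creation on the inner arc and attenuated by reflection on the outer arc, and it then comes around again. Its gain per circuit is $T^{\rm I}_{11}/T^{\rm O}_{11}$, which equals 1 exactly when $J=0$.

*Theorem 5.—* As $h\to0$, the limit points of the spectrum in the quadrant $\mathrm{Re}\,\omega>0$, $\mathrm{Im}\,\omega>0$ are exactly the zeros of $J$. The profiles for which such a zero exists form an open dense set in the $C^\infty$ topology. Each of them is unstable for all small $h$, whatever the value of $\Theta$, at a rate bounded below independently of $h$.

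In this quadrant $e^{i\omega\ell}\to0$, so $D_h\to J$ locally uniformly. Since $J\not\equiv0$, Hurwitz's theorem gives the first statement. It also gives openness, because $J$ depends continuously on the profile.

For density, fix $k\ge1$ and let $\Omega$ be a large multiple of $2\pi/\Sigma$. Take a smooth bump $\vartheta\ge0$ supported inside I, on an interval where $\varsigma$ varies by less than $\Sigma/2$. Add to $y$ the ripple

$$
\Omega^{-k-1}\vartheta(x)\cos\Omega\varsigma(x),
$$

whose $C^k$ norm is $O(1/\Omega)$. Consider the rectangle $|\mathrm{Re}\,\omega-\Omega|\le\pi/\Sigma$, $0\le\mathrm{Im}\,\omega\le1$. There $A$ changes by $O(\Omega^{-k})$, so (12) still holds. The coupling $\eta$ changes by

$$
\Omega^{-k}\,\frac{\vartheta\varsigma'}{4y}\sin\Omega\varsigma+O(\Omega^{-k-1}).
$$

On the real side of the rectangle, Duhamel's formula and the high-frequency estimates give

$$
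|T^{\rm I}_{21}|=\frac{\Omega^{-k}}8\left|\int\frac{\vartheta\varsigma'}{y}\,e^{i(\Omega-\omega)\varsigma}dx\right|+O(\Omega^{-k-1}).
$$

The integral is bounded away from zero, because its phase varies by less than $\pi/2$. The entry $T^{\rm O}_{21}$ is unchanged and smaller than any power of $1/\Omega$. Since $|T_{11}|^2=1+|T_{21}|^2$, the gain exceeds 1 in modulus on this side.

Take the branch of the logarithm of the gain that is close to $i\Sigma(\omega-\Omega)$. Its real part is positive on the bottom of the rectangle and negative on the top. Its imaginary part has opposite signs on the two vertical sides. By the argument principle it vanishes at an interior point, which is a zero of $J$ with $\mathrm{Im}\,\omega>0$. ∎

These results concern linear stability in one dimension, at fixed profile and bounded frequency. They give no threshold in $w$ and no uniform lower bound on the rate in Theorem 5. They do not decide the exceptional phases $\mathcal E$ or the joint limit $b\to0$, $w\to\infty$. The approach to the limit can be very slow, because a gap is sure to hold a mode only when it is wider than about $2\pi/\ell$, and $\ell$ grows only as $\ln w$. There is thus no conflict with the stable states found at moderate winding numbers [2–4].

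We have reduced the spectrum of a smooth transonic ring to the sound equation, two Hawking matrices, and one dispersive phase. The reduction shows that the stable cosine black holes of Ref. [2] become exceptional in the hydrodynamic limit, and that a generic ring black hole is unstable at every sufficiently large winding number.

---

[1] W. G. Unruh, Phys. Rev. Lett. **46**, 1351 (1981).

[2] L. J. Garay, J. R. Anglin, J. I. Cirac, and P. Zoller, Phys. Rev. Lett. **85**, 4643 (2000); Phys. Rev. A **63**, 023611 (2001).

[3] P. Jain, A. S. Bradley, and C. W. Gardiner, Phys. Rev. A **76**, 023617 (2007).

[4] I. Yatsuta, B. Malomed, and A. Yakimenko, Phys. Rev. Research **2**, 043065 (2020).

[5] U. Leonhardt, T. Kiss, and P. Öhberg, Phys. Rev. A **67**, 033602 (2003).

[6] S. Corley and T. Jacobson, Phys. Rev. D **59**, 124011 (1999).

[7] A. Coutant and R. Parentani, Phys. Rev. D **81**, 084042 (2010).

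[8] S. Finazzi and R. Parentani, New J. Phys. **12**, 095015 (2010).

[9] A. Coutant, F. Michel, and R. Parentani, Class. Quantum Grav. **33**, 125032 (2016).

[10] P. R. Anderson, A. Fabbri, and R. Balbinot, Phys. Rev. D **91**, 064061 (2015).

[11] S. Corley, Phys. Rev. D **57**, 6280 (1998); A. Coutant, R. Parentani, and S. Finazzi, Phys. Rev. D **85**, 024021 (2012).

[12] M. S. P. Eastham, *The Asymptotic Solution of Linear Differential Systems* (Clarendon, Oxford, 1989).

[13] L. D. Faddeev and L. A. Takhtajan, *Hamiltonian Methods in the Theory of Solitons* (Springer, Berlin, 1987), Part I, Chap. I.
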